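# A short proof of Jaskólski's theorem on smooth coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaskólski constructed a category of smooth coalgebras and proved that it contains both Fréchet manifolds and Berezin–Leites–Kostant supermanifolds as full subcategories. We give a short, self-contained proof. Its central computation is that a derivation $\partial$ of a commutative algebra satisfies $\partial e^h=(\partial h)e^h$. The proof uses no sums over partitions, no Faà di Bruno formula and no structure theorem for supermanifolds. The chart theorem, an input to the original proof, becomes a corollary.

## 1. Definitions and statement

Vector spaces are real and $\mathbb Z_2$-graded. Tensor products are algebraic and obey the usual sign rule, and (co)commutativity is meant in the graded sense. Morphisms of (co)algebras are even and (co)unital. A map between open subsets of Fréchet spaces is smooth if it and all its iterated directional derivatives exist and are jointly continuous [H].

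### Local models

Let $X=X_0\oplus X_1$ be a graded Fréchet space. Its symmetric algebra $S(X)=S(X_0)\otimes\Lambda X_1$ is a bialgebra in which each $a\in X$ is *primitive*: $\Delta a=a\otimes1+1\otimes a$. For $U\subset X_0$ open, let
$$D_X(U)=\bigoplus_{u\in U}\delta_u\,S(X)$$
be a direct sum of copies of the coalgebra $S(X)$. Comparing top degrees in $\Delta c=c\otimes c$ shows that its group-like elements are the $\delta_u$.

A linear map $f$ from $D_X(U)$ to a Fréchet space $E$ is a family of linear maps $f_u:S(X)\to E$. Call $f$ **smooth** if the following hold.

- **(S1)** For each $k\ge0$, the map $(u,a_1,\dots,a_k)\mapsto f_u(a_1\cdots a_k)$ is continuous on $U\times X^k$.
- **(S2)** $\frac{d}{dt}\big|_{t=0}f_{u+tx}(\alpha)=f_u(x\alpha)$ for all $u\in U$, $x\in X_0$ and $\alpha\in S(X)$.

For $E=\mathbb R$ these are the superfunctions of [J, Def. 3.5.1]. Another example is the *coordinate map* $\pi:D_X(U)\to X$, given by
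$$\pi_u(1)=u,\qquad \pi_u(a)=a\quad(a\in X),\qquad \pi_u(S^k(X))=0\quad(k\ge2).$$

A coalgebra morphism $\Phi:D_X(U)\to D_Y(V)$ is **smooth** if $\pi\Phi$ is smooth. This is exactly [J, Def. 3.2.2]. For $f=\pi\Phi$, the maps in (S1) are what [J] calls the underlying part ($k=0$) and the infinitesimal components ($k\ge1$) of $\Phi$.

### Global objects

Let $C=\bigoplus_{p\in M}C_p$ be a pointed cocommutative coalgebra, with set of group-like elements $M$ and irreducible components $C_p$. For $W\subset M$ put $C(W)=\bigoplus_{p\in W}C_p$.

A *chart* is a coalgebra isomorphism $C(W)\to D_X(U)$. An *$X$-atlas* is a family of charts covering $M$, whose overlaps have open images and whose transition morphisms are smooth. A **smooth coalgebra** is such a $C$ with an $X$-atlas, up to compatibility, that makes $M$ Hausdorff. A coalgebra morphism between smooth coalgebras is smooth if near each point it has a smooth expression in charts.

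Let **FM** be the category of Hausdorff Fréchet manifolds. A *supermanifold* is a Hausdorff space with a sheaf of graded algebras that is locally isomorphic to a *superdomain*
$$(U,\;C^\infty\otimes\Lambda[\theta_1,\dots,\theta_n]),\qquad U\subset\mathbb R^m\text{ open}.$$
Supermanifolds form a category **SM**, whose morphisms are all morphisms of spaces ringed by graded $\mathbb R$-algebras. As in [J], no countability is assumed.

**Theorem (Jaskólski).**

**(a)** *Smooth coalgebras and smooth morphisms form a category* **SC**. *The tensor product, with tensor products of charts, is the product in this category.*

**(b)** *Passing to group-like elements is an equivalence from the full subcategory* $\mathbf{SC}_0$ *of objects with $X_1=0$ to* **FM**.

**(c)** *Passing to the sheaf of superfunctions is an equivalence from the full subcategory* $\mathbf{SC}^{<}$ *of objects with $\dim X<\infty$ to* **SM**. *Its inverse assigns to a supermanifold its coalgebra of point distributions.*

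This is the main result of [J]. It comprises Theorems 3.2.2, 4.2.1, 4.3.1 and 4.4.1 and Proposition 4.4.2 there.

## 2. Earlier proofs and what is new

The only complete proof of the theorem that I know is Jaskólski's. It has four stages.

1. Coalgebra morphisms are described by a binomial induction and a uniqueness theorem from coalgebra theory.
2. Composites are shown to be smooth by differentiating and regrouping a signed sum over partitions.
3. The chart theorem and the Taylor formula for pull-backs are imported from supergeometry. A second partition formula is derived from them and matched with the first.
4. The result is globalized by cocycle reconstruction theorems for both categories.

The shortest treatment of stage 2 that I know is Alldridge's [A, §2.1], in a different framework. He takes the even maps satisfying (S1) and (S2) as morphisms and defines composition by a graded Faà di Bruno formula. He proves the statement of our Lemma 3 by splitting signed partition sums. Associativity and identities then need a separate argument, and the embedding of finite-dimensional supermanifolds is stated as a remark.

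For Molotkov's functorial supermanifolds, the analogue of (c) is proved by Alldridge and Laubinger [AL], over general base fields, using sheaves on sites; see also Schütt [Sc]. To deduce (c) from it one would need a further comparison theorem.

**What is new here is the proof.** It makes two main simplifications.

- The partition calculations of [J] and [A] are replaced by one observation: precomposition with multiplication by $x\in X_0$ is a derivation of a commutative convolution algebra. No sign has to be computed. Associativity is automatic, since morphisms are maps.
- Both functors in (c) are transposes under one pairing, defined without coordinates. So there are no composition formulas to match, no chart theorem to import and no supermanifolds to glue.

The ingredients are classical. The universal property in Lemma 1 goes back to Sweedler [Sw]; see also Murfet [M]. Its exponential form is in [J], where it is credited to Schmitt. The exp–log argument is standard for Hopf algebras; see for example [AM]. Point distributions on supermanifolds are due to Kostant [K], and the use of Taylor's formula on stalks is as in Leites [L].

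We prove all of these in the form needed. We quote only Taylor's formula with integral remainder in $\mathbb R^m$ and three facts of Fréchet calculus [H, Part I, §3]:

- the first-order chain rule holds;
- a map with continuous partial derivatives is $C^1$;
- the higher derivatives of a smooth map are symmetric and multilinear.

## 3. Three lemmas

Let $B$ be a commutative graded algebra with product $\mu$. The even linear maps $S(X)\to B$ form an ordinary commutative algebra under *convolution*
$$\varphi*\psi=\mu(\varphi\otimes\psi)\Delta,$$
with unit the counit $\varepsilon$. Powers and exponentials of maps always refer to this product.

If $n>k$, every term of the iterated coproduct $S^k(X)\to S(X)^{\otimes n}$ has a tensor factor $1$. So if $h(1)=0$, then $h^n$ vanishes on $S^k(X)$ for $n>k$, and any power series in $h$ is a finite sum on each element. Hence $\exp$ and $\log$ are inverse bijections between $\{h:h(1)=0\}$ and $\{\varphi:\varphi(1)=1\}$. They exchange sums and products, and commute with algebra morphisms $B\to B'$.

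**Lemma 1.** *The assignment $\Phi\mapsto f=\pi\Phi$ is a bijection from coalgebra morphisms $D_X(U)\to D_Y(V)$ to even linear maps $f:D_X(U)\to Y$ with $f_u(1)\in V$ for all $u$. Its inverse is*
$$\Phi(\delta_u\alpha)=\delta_v\,e^{h}(\alpha),\qquad\text{where}\quad v=f_u(1),\quad h=f_u-v\varepsilon. \tag{1}$$

*Proof.* We may treat one summand at a time, so let $\varphi:S(X)\to D_Y(V)$ be a coalgebra morphism. Then $\varphi(1)=\delta_v$ for some $v\in V$. For $w\ne v$, the component $\varphi_w$ of $\varphi$ in $\delta_wS(Y)$ respects $\Delta$ and kills $1$. So a high iterated coproduct of $\varphi_w(\alpha)$ vanishes. As $\Delta$ is injective, $\varphi_w=0$.

It remains to decide which even linear maps $\varphi:S(X)\to S(Y)$ with $\varphi(1)=1$ are coalgebra morphisms. Write $\varphi=e^h$ with $h(1)=0$, and let $i_1,i_2:S(Y)\to S(Y)\otimes S(Y)$ be the two inclusions. Since $\Delta,i_1,i_2$ are algebra morphisms,
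$$\Delta\varphi=e^{\Delta h},\qquad (\varphi\otimes\varphi)\Delta=(i_1\varphi)*(i_2\varphi)=e^{i_1h+i_2h}.$$
Thus $\varphi$ respects $\Delta$ exactly when all values of $h$ are primitive.

The primitive elements of $S(Y)$ are those of $Y$, because $\mu\Delta$ acts as $2$ on primitives and as $2^k$ on $S^k(Y)$. If $h$ takes values in $Y$, then $h^n$ takes values in $S^n(Y)$. So $e^h$ respects the counit, and
$$\pi(\delta_ve^h(\alpha))=v\,\varepsilon(\alpha)+h(\alpha).$$
Hence the morphisms on the summand at $u$ correspond to the pairs $(v,h)$, and these to the maps $f_u=v\varepsilon+h$. ∎

**Lemma 2.** *A smooth linear map $f:D_X(U)\to E$ is determined by the maps*
$$f^\wedge_k:U\times X_1^k\to E,\qquad (u,\xi_1,\dots,\xi_k)\mapsto f_u(\xi_1\cdots\xi_k)\qquad(k\ge0).$$
*The families that occur are exactly the families of smooth maps that are alternating and multilinear in the $\xi_i$.*

*Proof.* Each map in (S1) has continuous partial derivatives: in $u$ by (S2) and (S1), and in the $a_i$ by linearity. So it is $C^1$, and along $C^1$ curves
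$$\frac d{dt}f_u(a_1\cdots a_k)=f_u\Big(\dot u\,a_1\cdots a_k+\sum_i a_1\cdots\dot a_i\cdots a_k\Big). \tag{2}$$
The derivative is a sum of maps of the same kind, so by induction all these maps are smooth. Moreover, (S2) forces
$$f_u(x_1\cdots x_j\,\xi_1\cdots\xi_k)=\partial_{x_1}\cdots\partial_{x_j}f^\wedge_k(u,\xi_1,\dots,\xi_k)\qquad(x_i\in X_0),$$
where the derivatives are taken in $u$.

Conversely, for any family as in the statement, the right side is jointly continuous, multilinear, symmetric in the $x_i$ and alternating in the $\xi_i$. It therefore defines linear maps $f_u$ on $S(X_0)\otimes\Lambda X_1$, and these satisfy (S1) and (S2). ∎

**Lemma 3.** *If $\Phi:D_X(U)\to D_Y(V)$ is a smooth morphism and $g:D_Y(V)\to E$ is a smooth linear map, then $g\Phi$ is smooth.*

*Proof.* With $f,v,h$ as in (1), we have $(g\Phi)_u(\alpha)=g_v(e^h(\alpha))$.

Let $\alpha=a_1\cdots a_k$. By multilinearity we may fix the parity of each $a_i$. Then $e^h(\alpha)$ is a fixed finite linear combination of products of vectors $f_u(\beta)$, each $\beta$ being a product of some of the $a_i$. So (S1) for $g\Phi$ follows from (S1) for $f$ and $g$.

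For (S2), fix $x\in X_0$. For even $\varphi:S(X)\to S(Y)$ put $(\partial\varphi)(\alpha)=\varphi(x\alpha)$. Since $x$ is even and $\Delta(x\alpha)=(x\otimes1+1\otimes x)\Delta\alpha$, the operator $\partial$ is a derivation of the convolution algebra. It kills $v\varepsilon$, so $\partial h=\partial f_u$ and
$$\partial e^h=(\partial f_u)*e^h. \tag{3}$$

Now move $u$ along $u+tx$ and differentiate at $t=0$. Condition (S2) for $f$ says
$$\dot v\varepsilon+\dot h=\partial f_u. \tag{4}$$
Apply (2) to $g$ and to each product occurring in $e^h(\alpha)$. Differentiating the factors of $h^n(\alpha)$ one at a time gives $n(\dot h*h^{n-1})(\alpha)$, because convolution is commutative. Using (4) and then (3), we get
$$\frac d{dt}\,g_v\big(e^h(\alpha)\big)
=g_v\Big(\big((\dot v\varepsilon+\dot h)*e^h\big)(\alpha)\Big)
=g_v\big((\partial e^h)(\alpha)\big)
=(g\Phi)_u(x\alpha).\qquad∎$$

## 4. Proof of the theorem

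### (a) The category and its products

Identities of local models are smooth because $\pi$ is. If $\Phi$ and $\Psi$ are composable smooth morphisms, then $\pi(\Psi\Phi)=(\pi\Psi)\Phi$ is smooth by Lemma 3. Conditions (S1) and (S2) are local in $u$. So, as for manifolds, compatibility of atlases is an equivalence relation, smoothness is independent of charts, and **SC** is a category.

Among cocommutative coalgebras, the tensor product is the product, with projections $\mathrm{pr}_1=\mathrm{id}\otimes\varepsilon$ and $\mathrm{pr}_2=\varepsilon\otimes\mathrm{id}$. Indeed, $(\Phi\otimes\Psi)\Delta$ is a morphism with components $\Phi$ and $\Psi$. It is the only one, since $(\mathrm{pr}_1\otimes\mathrm{pr}_2)\Delta=\mathrm{id}$.

The coordinate map of $D_X(U)\otimes D_Y(V)=D_{X\oplus Y}(U\times V)$ is $(\pi\,\mathrm{pr}_1,\pi\,\mathrm{pr}_2)$. So *a morphism into this tensor product is smooth exactly when its two components are.* Applied to the identity, this shows that the projections are smooth. It follows that $\Phi\otimes\Psi$, whose components are $\Phi\,\mathrm{pr}_1$ and $\Psi\,\mathrm{pr}_2$, is smooth when $\Phi$ and $\Psi$ are. Hence tensor products of charts form an atlas, which induces the product topology. The same criterion, read in these charts, gives the universal property in **SC**. ∎

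### (b) Fréchet manifolds

Let $X_1=Y_1=0$. By Lemmas 1 and 2, restriction to group-like elements is a bijection from smooth morphisms $D_X(U)\to D_Y(V)$ to smooth maps $U\to V$. Write $\phi_*$ for the lift of $\phi$. By uniqueness, lifting respects identities, composition and restriction.

So the group-like elements of an object of $\mathbf{SC}_0$ form a Fréchet manifold, and we have a functor to **FM**. A smooth map between two such manifolds lifts uniquely in charts, and the lifts agree on overlaps by uniqueness. Thus the functor is fully faithful.

Finally, let $M$ be a Fréchet manifold with atlas $\phi_i:W_i\to U_i\subset X$. For each $p\in M$ choose one of these charts around $p$ and call it $\phi_p$. Put $C=\bigoplus_{p\in M}\delta_pS(X)$, and define $\kappa_i:C(W_i)\to D_X(U_i)$ by
$$\kappa_i(\delta_p\alpha)=(\phi_i\phi_p^{-1})_*\big(\delta_{\phi_p(p)}\alpha\big).$$
These are coalgebra isomorphisms, summand by summand, and $\kappa_j\kappa_i^{-1}=(\phi_j\phi_i^{-1})_*$. So $C$ is an object of $\mathbf{SC}_0$ whose manifold is $M$. ∎

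### (c) Supermanifolds

The dual of a coalgebra is an algebra under $fg=(f\otimes g)\Delta$. Let $X=\mathbb R^m\oplus\mathbb R^n$, and let $e_1,\dots,e_m$ be the standard basis of $X_0$.

**Step 1: from coalgebras to sheaves.** The coalgebra $\Lambda X_1$ is a tensor product of $n$ exterior coalgebras on one generator, so its dual is $\Lambda=\Lambda[\theta_1,\dots,\theta_n]$. In multi-index notation, the binomial theorem gives
$$\Delta\frac{e^a}{a!}=\sum_{b+c=a}\frac{e^b}{b!}\otimes\frac{e^c}{c!}.$$
Hence
$$S(X)^*=\mathbb R[[z_1,\dots,z_m]]\otimes\Lambda,$$
with $z^a$ dual to $e^a/a!$.

A functional on $D_X(U)$ is therefore a family of formal power series, indexed by $u\in U$. By Lemma 2 and the formula in its proof, it is smooth exactly when it is the family of Taylor series of a smooth function $U\to\Lambda$. Taylor expansion is multiplicative. So the smooth functionals form the algebra $C^\infty(U)\otimes\Lambda$, compatibly with restriction.

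For $C$ in $\mathbf{SC}^<$, let $\mathcal O_C(W)$ consist of the functionals on $C(W)$ that are smooth in charts. By Lemma 3 the choice of charts does not matter, and by the above $(M,\mathcal O_C)$ is a supermanifold. Again by Lemma 3, a smooth morphism $\Phi$ induces a morphism of supermanifolds by $\Phi^*g=g\Phi$. This defines the functor $\mathcal O:\mathbf{SC}^<\to\mathbf{SM}$.

**Step 2: stalks.** Let $A$ be the stalk of a superdomain at $u$, and let $\mathfrak m$ be the ideal of germs whose Taylor series has zero constant term. A germ outside $\mathfrak m$ is an invertible function plus a nilpotent, so it is invertible. Thus $\mathfrak m$ is the only maximal ideal. Any algebra morphism between such stalks preserves $\mathfrak m$, since the preimage of $\mathfrak m$ is an ideal of codimension one.

Suppose the Taylor series of a germ has no terms of total degree $\le k$ in $z,\theta$. By Taylor's formula with integral remainder, the germ is a combination, with smooth coefficients, of monomials of degree $k+1$ in the coordinates centred at $u$. So it lies in $\mathfrak m^{k+1}$. The converse holds because Taylor expansion is multiplicative. Since every polynomial is a Taylor series, we obtain an isomorphism of finite-dimensional algebras
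$$A/\mathfrak m^{k+1}\;\cong\;\big(S^{\le k}(X)\big)^*. \tag{5}$$

**Step 3: from sheaves to coalgebras.** For a supermanifold $(M,\mathcal A)$, define its coalgebra of point distributions by
$$\operatorname{Dist}\mathcal A=\bigoplus_{p\in M}\;\bigcup_{k\ge0}\big(\mathcal A_p/\mathfrak m_p^{k+1}\big)^*.$$
Each finite-dimensional piece carries the coproduct whose dual algebra is $\mathcal A_p/\mathfrak m_p^{k+1}$. By Step 2, a morphism $F$ of supermanifolds has a transpose $F_*$, defined by
$$\langle s,F_*c\rangle=\langle F^*s,c\rangle. \tag{6}$$
It is a coalgebra morphism and is functorial in $F$.

By (5), Dist of a superdomain is $D_X(U)$, with the pairing of Step 1. If $F$ is a morphism of superdomains, then $F_*$ is smooth. Indeed, the finitely many components $\pi^i$ of the target's coordinate map are sections of its structure sheaf. By (6), $\pi^iF_*=F^*\pi^i$ is a section on the source, and so is smooth by Step 1.

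Consequently Dist turns an atlas of $(M,\mathcal A)$ into an $X$-atlas, and morphisms into smooth morphisms. It is a functor $\mathbf{SM}\to\mathbf{SC}^<$.

**Step 4: the functors are inverse.** Consider the evaluation maps
$$\mathcal A\to\mathcal O_{\operatorname{Dist}\mathcal A},\quad s\mapsto\langle s,\cdot\rangle,
\qquad\qquad
C\to\operatorname{Dist}\mathcal O_C,\quad c\mapsto\langle\cdot,c\rangle.$$
Their formulas involve no charts, and they are natural by (6) and by $\Phi^*g=g\Phi$. In any chart they are the identifications of Step 1 and (5). So they are well defined and are isomorphisms in **SM** and $\mathbf{SC}^<$ respectively. This completes the proof of the theorem. ∎

## 5. Complements

Nothing in this section is needed above.

**Morphisms in coordinates.** By Lemmas 1 and 2, a smooth morphism $\Phi:D_X(U)\to D_Y(V)$ is freely specified by the maps $(\pi\Phi)^\wedge_k$. These are a smooth map $U\to V$ and, for each $k\ge1$, a smooth map $U\times X_1^k\to Y_{k\bmod2}$ that is alternating and multilinear in the last $k$ variables. This is [J, Th. 3.2.1].

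**The chart theorem.** By (c) and Lemma 1, a morphism of superdomains is freely specified by the pull-backs of the target coordinates. These may be any superfunctions of the right parities whose underlying map lands in the target. This is the result imported in [J, Prop. 2.3.3].

**The dual coalgebra.** For an algebra $R$, let $R^\circ$ be the coalgebra of functionals that vanish on some ideal of finite codimension. The following result of Kostant appears as [J, Th. 4.4.2].

**Proposition.** *If $(M,\mathcal A)$ is a second countable supermanifold, then $\operatorname{Dist}\mathcal A=\mathcal A(M)^\circ$.*

*Proof.* Put $R=\mathcal A(M)$. Bump functions in charts show that $R\to\prod_{p\in P}\mathcal A_p$ is onto for every finite $P\subset M$. So $\operatorname{Dist}\mathcal A$ embeds as a subcoalgebra of $R^\circ$.

Conversely, let $I\subset R$ be an ideal of finite codimension. By the zeros of a section we mean those of its underlying real function. The common zero set $P$ of $I$ is finite, since evaluations at distinct points are linearly independent. A locally finite sum of bump functions gives $r\in R$ whose underlying function is proper. Some nonzero polynomial in $r$ lies in $I$, and its zero set is compact.

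Hence, for every open $W\supset P$, there are finitely many $s_i\in I$ with no common zero outside $W$. Then $s=\sum s_i^2$ is invertible near $M\setminus W$. Every section vanishing on $W$ is therefore a multiple of $s$, and lies in $I$.

It follows that $R/I$ is a quotient of $\prod_{p\in P}\mathcal A_p$. In a finite-dimensional quotient of the local algebra $\mathcal A_p$, the image of $\mathfrak m_p$ is nilpotent. Thus $(R/I)^*\subset\operatorname{Dist}\mathcal A$. ∎

The proposition needs some such hypothesis. On the long ray, every smooth function is eventually constant, and its eventual value is an element of $R^\circ$ outside Dist. Working with stalks is what lets the proof of the theorem avoid any countability assumption.
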